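# Ergodic Capacity of Large MIMO Relay Networks with Arbitrary Topology and Arbitrary Relaying

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines, to leading order in the number of antennas, the Shannon capacity of fast Rayleigh fading relay networks in which only the destination has channel state information. The topology, link SNRs and antenna ratios are arbitrary. There may be several sources, the nodes may be full- or half-duplex, and the relay processing is unrestricted. With at most $n$ antennas per node, we prove that noisy network coding with Gaussian inputs, Gaussian quantizers and time sharing is within $O(\sqrt{n\log n})$ of the capacity region. The capacity and its distance from the cut-set bound are in general both of order $n$, so this gives the exact large-system capacity at every SNR. For dual-hop and multi-hop channels we obtain explicit formulas, which measure both the loss of amplify-and-forward relaying and the slack in the cut-set bound.

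## I. Introduction

No general formula is known for the capacity of the relay channel [1], [2], even with Gaussian noise. Much of the work on multiple-input multiple-output (MIMO) relaying therefore fixes a protocol and evaluates its rate. A standard setting has Rayleigh fading and channel state information (CSI) only at the destination. There, Jin, McKay, Zhong and Wong [3] found the exact rate of amplify-and-forward (AF) over two hops, and large-system AF rates were obtained in [4]–[6]. These results leave open how much the network could carry under the best protocol.

Exact answers to that question mostly come from cases where the cut-set bound is attained, as with relays that have receiver CSI and lie near the source [7]. For general networks, quantize-map-and-forward [8] and noisy network coding [9] come within an additive gap of the cut-set bound. Kolte, Özgür and El Gamal [10] reduced the gap to $n\ln L+n$ for $L$ hops of width $n$ with destination-only CSI; see [11] for a single MIMO relay. These gaps are linear in the number of antennas, so at a fixed SNR they have the same order as the capacity.

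Converses stronger than the cut-set bound are known for relay and diamond channels [12]–[14], but in general they do not meet the achievable rates. Matching converses have been proved for certain two-hop networks whose relays have noiseless outgoing links and are *oblivious*, that is, forbidden to know the codebooks [15]–[17].

Here we prove a converse that matches noisy network coding up to $O(\sqrt{n\log n})$ on every network with one destination. It allows direct links, cycles, interference between relays and adaptive half-duplex schedules. The relays know all codebooks and may use any causal mapping. The proof extracts from an arbitrary code one "resolution" per node, which measures how well the destination could estimate that node's noise. The same resolutions then satisfy the noisy network coding constraints on all cuts at once.

As a consequence, compress-and-forward is asymptotically optimal for the three-node fading relay channel at every relay position. In a high-SNR chain of $L$ equal hops, the cut-set bound overestimates the capacity by $\ln L$ nats per antenna. In a long chain at fixed SNR, the capacity per antenna decays as $1/L$, while the fixed-gain AF rate decays exponentially.

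Section II defines the model, and Section III states three inequalities on which the converse rests. Section IV gives the capacity bounds, Section V evaluates them, and Section VI concludes. The proofs are collected in two appendices. Rates are in nats.

## II. System Model

The network has nodes $\mathcal N=\{1,\dots,J\}$ and a destination $d$ that only listens. Node $j\in\mathcal N\cup\{d\}$ has $n_j$ antennas, with $2\le n_j\le n$. At time $t$ it receives

$$
y_j(t)=\sum_{i\in\mathcal N}H_{ji}(t)\,x_i(t)+z_j(t). \tag{1}
$$

The entries of $H_{ji}(t)$ are $\mathcal{CN}(0,g_{ji}/n)$ and those of $z_j(t)$ are $\mathcal{CN}(0,1)$. All are independent across antennas, links and time. The gains $g_{ji}\in[0,g]$ are arbitrary and specify the topology.

In a code of length $N$, each node $j\in\mathcal N$ has an independent uniform message $M_j$ of rate $R_j$, with $R_j=0$ for a pure relay. Its input $x_j(t)$ is any measurable function of $M_j$ and $y_j^{t-1}=(y_j(1),\dots,y_j(t-1))$, subject to

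$$
\frac1N\sum_{t=1}^N E\|x_j(t)\|^2\le n_j .
$$

Any subset of the nodes may be half-duplex. Such a node may not use $y_j(t)$ if $x_j(t)\neq0$. The destination decodes all messages from $y_d^N$ and all the channel matrices. A rate tuple is achievable if the error probability can be made to vanish as $N\to\infty$. When node 1 is the only source, $C$ denotes the supremum of achievable rates.

A cut is a nonempty set $\Omega\subseteq\mathcal N$. Write $\bar\Omega=\mathcal N\setminus\Omega$, $\Omega^c=\bar\Omega\cup\{d\}$ and $R(\Omega)=\sum_{j\in\Omega}R_j$. For powers $p\in[0,\infty)^J$ and resolutions $b\in[0,1]^J$, with $b_d=1$, define

$$
c_\Omega(p,b)=E\ln\det\big(I+\tilde H\tilde H^\dagger\big),\qquad
\tilde H=\big[\sqrt{b_jp_i}\,H_{ji}\big]_{j\in\Omega^c,\ i\in\Omega},
$$

and

$$
f_\Omega(p,b)=c_\Omega(p,b)-\sum_{j\in\Omega}n_j\,\delta(b_j),\qquad \delta(b)=-\ln(1-b). \tag{2}
$$

The function $c_\Omega$ is nondecreasing in every $p_i$ and $b_j$.

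A *policy* is a random pair $(p,b)$ taking finitely many values, such that $b_j<1$ and $Ep_j\le1$ for all $j\in\mathcal N$, and $p_jb_j=0$ for half-duplex $j$. Its randomness represents time sharing. For a single source, put

$$
R^\star=\sup_{\text{policies}}\ \min_{\Omega\ni1}\ Ef_\Omega(p,b). \tag{3}
$$

## III. New Information and Random Matrix Inequalities

Fix any code. By unitary invariance we may generate the channels as

$$
H_{ji}(t)=F_{ji}(t)\,U_i(t).
$$

Here $F$ has the same law as $H$, and the $U_i(t)$ are Haar unitary matrices, independent of each other and of the messages, the noises and $F$. All links leaving node $i$ share the rotation $U_i(t)$. This invariance is familiar from noncoherent communication [18]. In our argument it plays the role that secret codebooks play in [15].

For a cut $\Omega$, define

$$
\mathcal P_t=(M_{\mathcal N},F^{t-1},U^{t-1},z_{\mathcal N}^{t-1}),\qquad W=(y_d^N,F^N,U^N),
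$$

$$
S=(M_{\bar\Omega},F^N,U_{\bar\Omega}^N),\qquad V=(y_d^N,S).
$$

The past $\mathcal P_t$ determines all inputs at time $t$. The view $W$ contains everything the destination knows. The view $V$ omits the rotations of the nodes in $\Omega$.

**Lemma 1.** *For every code and every cut,*

$$
I(M_\Omega;W|M_{\bar\Omega})+\sum_{t=1}^N I(z_\Omega(t);W|\mathcal P_t)\ \le\ \sum_{t=1}^N I(U_\Omega(t);V|\mathcal P_t)+\mathcal E_\Omega, \tag{4}
$$

*where all terms are finite and*

$$
\mathcal E_\Omega=I(M_\Omega;V)+\sum_{t=1}^N I\big(z_\Omega(t);V\,|\,\mathcal P_t,U_\Omega(t)\big).
$$

*Proof:* Appendix I-A.

The cut-set bound charges a cut only for the messages. In (4), the cut must also carry whatever the destination learns about the noises behind it. Charging for noise is a standard idea in the CEO problem [19] and in oblivious relaying [17]. The useful feature of (4) is that the noise is measured through the same view $W$ for every cut, whatever the topology.

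The remainder $\mathcal E_\Omega$ measures what leaves $\Omega$ when its rotations are unknown. Only the norms of the inputs can carry this information, so it is small.

**Lemma 2.** *For every code and every cut, $\mathcal E_\Omega\le N\ell$, where $\ell=J\ln(1+Jgn)$.*

*Proof:* Appendix I-B.

The sum on the right of (4) is controlled by the next result, which concerns one use of a random matrix channel followed by arbitrary processing.

**Theorem 1.** *Fix $p\in[0,\infty)^J$. Let $F_i=[F_{ji}]_{j\in\mathcal N\cup\{d\}}$, let $\theta_i$ be uniform on the unit sphere of $\mathbb C^{n_i}$, and let $z$ be standard complex Gaussian, all independent. Put*

$$
s=\sum_{i\in\mathcal N}\sqrt{n_ip_i}\,F_i\theta_i,\qquad y=s+z .
$$

*Let $T$ be any random vector that is conditionally independent of $(F,\theta,z)$ given $y$. Define $\zeta=E[z|F,\theta,T]$ and $\beta_j=E\|\zeta_j\|^2/n_j$. Then for every cut, with $P=\sum_{i\in\Omega}p_i$,*

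$$
I(\theta_\Omega;T|F,\theta_{\bar\Omega})\le c_\Omega(p,\beta)+\sum_{j\in\Omega}n_j\sqrt{g\beta_jP}+\kappa_0\big(P+\sqrt{nP}\big), \tag{5}
$$

*where $\kappa_0$ depends only on $J$ and $g$.*

*Proof:* Appendix I-C.

The proof starts from a Fisher information bound, as do the vector Gaussian converses in [17], [20]. Those works have fixed channel matrices and separate encoders, and their bounds contain a matrix parameter for each encoder. In (5), all outputs may be processed jointly, and one scalar per node suffices. The reason is that $y$ involves each $F_i$ along only one direction.

## IV. Tight Bounds on the Capacity Region

### A. Upper Bound

The following converse is the main result.

**Theorem 2.** *There is a constant $\kappa$, depending only on $J$ and $g$, with the following property. For every achievable rate tuple there is a policy such that*

$$
R(\Omega)\le Ef_\Omega(p,b)+\kappa\sqrt{n\ln n}\qquad\text{for all cuts }\Omega. \tag{6}
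$$

*Proof:* Appendix II-A.

### B. Lower Bound

The matching lower bound is an evaluation of the noisy network coding theorem of Lim, Kim, El Gamal and Chung [9].

**Lemma 3.** *Suppose that some policy satisfies $R(\Omega)\le Ef_\Omega(p,b)$ for every cut with $R(\Omega)>0$. Then the rate tuple lies in the closure of the achievable set.*

*Proof:* Appendix II-B.

Take any achievable tuple, subtract $\kappa\sqrt{n\ln n}$ from each rate, and replace negative values by zero. By (6), the result satisfies the condition of Lemma 3. The two bounds therefore determine the whole capacity region to this accuracy. For one source they read as follows.

**Corollary 1.** *For every single-source network,*

$$
R^\star\ \le\ C\ \le\ R^\star+\kappa\sqrt{n\ln n}. \tag{7}
$$

For the three-node relay channel, $R^\star$ is the compress-and-forward rate of [2] with Gaussian signaling and time sharing, in the form given in [23]. No use of partial decoding, structured codes or analog processing can improve on it by a positive amount per antenna.

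In [4], [5] and [10], a relay layer consists of separate single-antenna terminals. This makes no difference at our accuracy.

**Corollary 2.** *Theorem 2, Lemma 3 and Corollary 1 remain true if any of the full-duplex pure relays is split into $n_j$ single-antenna terminals of unit power that process their signals separately.*

*Proof:* Appendix II-C.

## V. Ergodic Capacity Analysis

### A. Exact Large-System Capacity

Let $n_j=\nu_jn$, with the ratios $\nu_j$ and the gains fixed. Define

$$
\gamma_\Omega(p,b)=\min_{u,v>0}\Big\{\sum_{j\in\Omega^c}\nu_j(u_j-1-\ln u_j)+\sum_{i\in\Omega}\nu_i(v_i-1-\ln v_i)+\sum_{j\in\Omega^c}\sum_{i\in\Omega}\nu_j\nu_i\,b_jg_{ji}p_i\,u_jv_i\Big\}. \tag{8}
$$

**Theorem 3.** *For every single-source network, the limit $C_\infty=\lim_{n\to\infty}C/n$ exists, and*

$$
C_\infty=\sup_{\text{policies}}\ \min_{\Omega\ni1}\ E\Big[\gamma_\Omega(p,b)+\sum_{j\in\Omega}\nu_j\ln(1-b_j)\Big]. \tag{9}
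$$

*Proof:* Appendix II-D.

### B. Dual-Hop and Multi-Hop Channels

Consider the system of [3]. It has $(n_s,n_r,n_d)$ antennas, source power $\rho$, relay power $\alpha$, two equal time slots and no direct link. Pairing the slots gives a full-duplex two-hop network at half the rate, since a one-symbol delay at the relay has no effect. Our destination knows both channel matrices. This agrees with the CSI assumed in [3] when $n_d\ge n_r$, and the converse applies in all cases.

Let $C^{\rm SH}(m,k,\rho)=E\ln\det(I+\frac\rho mHH^\dagger)$ be the single-hop capacity, where $H$ is $k\times m$ with independent $\mathcal{CN}(0,1)$ entries. For fixed antenna ratios, (7) gives the dual-hop capacity over all relaying protocols:

$$
\frac12\sup_{(p,b):\,Ep\le1}\min\Big\{EC^{\rm SH}(n_s,n_r,\rho pb),\ \ C^{\rm SH}(n_r,n_d,\alpha)-n_rE\delta(b)\Big\}+O(\sqrt{n\ln n}).
$$

Here $p$ is the source power factor and $b$ is the relay resolution. By concavity, the relay should use constant power.

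Now take a full-duplex chain of $L$ hops with $n$ antennas at every node. Each node hears only its predecessor, and hop $k$ has gain $\rho_k>0$. For one square hop, (8) reduces to

$$
\varphi(x)=-2\ln u(x)-1+u(x),\qquad u(x)=\frac{2}{1+\sqrt{1+4x}} .
$$

The cut-set bound per antenna is $\min_k\varphi(\rho_k)$.

**Corollary 3.** *Set $b_L=1$. For $k=L-1,\dots,1$, let $b_k\in(0,1)$ be the unique solution of*

$$
\varphi(\rho_kb_k)-\ln(1-b_k)=\varphi(\rho_{k+1}b_{k+1}). \tag{10}
$$

*Then $C_\infty\ge\varphi(\rho_1b_1)$, with equality whenever $\rho_1b_1\ge4$.*

*Proof:* Appendix II-E.

**Example 1.** Take the dual-hop system with equal arrays and $\rho=\alpha=10$. Before the factor $1/2$, we find $b_1\approx0.433$ and $C_\infty\approx1.32$, while the cut-set bound is about $1.89$.

In the notation of [3], the AF rate is $E\ln\det(I+\frac\rho nH_1^\dagger DH_1)$, where $D=I-(I+aH_2^\dagger H_2)^{-1}$ and $a=\alpha/(n(1+\rho))$. The Marchenko–Pastur law gives $ED=(1-u(na)+o(1))I$. By Jensen's inequality, the limiting AF rate per antenna is at most $\varphi(\rho(1-u(na)))\approx1.22$. The capacity thus lies strictly between the AF rate and the cut-set bound.

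### C. High SNR and Long Chains

In both statements below, the limit $n\to\infty$ is taken first.

**Corollary 4.** *(a) For fixed $L$, as all $\rho_k\to\infty$,*

$$
C_\infty=-\ln\Big(\sum_{k=1}^L\frac1{\rho_k}\Big)-1+o(1).
$$

*(b) If every hop has the same fixed gain $\rho$, then*

$$
\lim_{L\to\infty}L\,C_\infty=\lambda\rho,\qquad \lambda=\max_{x>0}\frac{\varphi(x)^2}{x}\approx0.406 .
$$

*Proof:* Appendix II-F.

For equal hops, part (a) puts the capacity $\ln L+o(1)$ per antenna below the cut-set bound. The term $n\ln L$ in the gap of [10] is therefore unavoidable, including its coefficient.

The rate in part (b) is attained by transmitting in bursts. Under fixed-gain AF, the rate per antenna is at most the useful received power $\rho\,(\rho/(1+\rho))^{L-1}$. So AF attains an exponentially small fraction of the capacity of a long chain.

## VI. Conclusions

With fast Rayleigh fading and CSI only at the destination, noisy network coding attains the large-system capacity of every single-destination relay network. The capacity is given by the max-min formula (9), in which each cut pays for the noise forwarded by the nodes behind it.

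The result is asymptotic in the array size, and $\kappa$ depends on the number of nodes and the largest gain. We do not know the true order of $C-R^\star$. The proof also needs fading that is independent from symbol to symbol and unknown to the relays. Block fading and partial relay CSI remain open.

## Appendix I. Proofs of the New Inequalities

### A. Proof of Lemma 1

Let $I_0=I(M_\Omega,U_\Omega^N,z_{\mathcal N}^N;\,y_d^N\,|\,S)$. This is finite, because $y_d^N$ is a finite-power function of these variables and $S$, plus independent Gaussian noise. We expand $I_0$ by the chain rule in two orders. We repeatedly use that $I(X;Y|Z)=I(X;Y,Z)$ when $X$ is independent of $Z$.

First reveal $U_\Omega^N$, then $M_\Omega$, and then $z_\Omega(t),z_{\bar\Omega}(t)$ for $t=1,\dots,N$. This gives

$$
I_0=I(U_\Omega^N;y_d^N|S)+I(M_\Omega;W|M_{\bar\Omega})+\sum_tI(z_\Omega(t);W|\mathcal P_t)+\sum_tI\big(z_{\bar\Omega}(t);W,\mathcal P_t,z_\Omega(t)\big).
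$$

Next reveal $M_\Omega$, and then $U_\Omega(t),z_\Omega(t),z_{\bar\Omega}(t)$ for $t=1,\dots,N$. This gives

$$
I_0=\mathcal E_\Omega+\sum_tI(U_\Omega(t);V|\mathcal P_t)+\sum_tI\big(z_{\bar\Omega}(t);V,\mathcal P_t,U_\Omega(t),z_\Omega(t)\big).
$$

The triple $(V,\mathcal P_t,U_\Omega(t))$ is a function of $(W,\mathcal P_t)$. Hence the last sum in the second expansion is at most the last sum in the first. Equating the expansions and dropping $I(U_\Omega^N;y_d^N|S)\ge0$ proves (4). ∎

### B. Proof of Lemma 2

Choose measurably a unitary matrix $Q(x)$ with $Q(x)x=\|x\|e_1$, where $e_1$ is the first coordinate vector. For $i\in\Omega$, write $U_i(t)=G_i(t)Q(x_i(t))$.

Condition on all messages, all noises, $F^N$, $U_{\bar\Omega}^N$ and $G_\Omega^{t-1}$. The inputs at time $t$ are then fixed, and the $G_i(t)$, $i\in\Omega$, are independent Haar matrices. Thus $G_\Omega^N$ is independent of the messages, the noises, $F^N$ and $U_{\bar\Omega}^N$ jointly. Put $O=(S,G_\Omega^N)$.

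Running the network forward in time shows that $(\mathcal P_t,U_\Omega(t),V)$ is a function of $(O,M_\Omega,z_\Omega^{t-1},y_{\Omega^c}^N)$. Indeed, at each step the earlier outputs determine the inputs, and hence the rotations and noiseless signals. Adding $z_\Omega$ then gives $y_\Omega$, and subtracting the signals from $y_{\bar\Omega}$ gives $z_{\bar\Omega}$.

Since $z_\Omega(t)$ is independent of $(O,M_\Omega,z_\Omega^{t-1})$, it follows that

$$
I\big(z_\Omega(t);V|\mathcal P_t,U_\Omega(t)\big)\le I\big(z_\Omega(t);y_{\Omega^c}^N\,|\,O,M_\Omega,z_\Omega^{t-1}\big).
$$

Likewise $I(M_\Omega;V)\le I(M_\Omega;y_{\Omega^c}^N|O)$. Summing these bounds,

$$
\mathcal E_\Omega\le I(M_\Omega,z_\Omega^N;y_{\Omega^c}^N|O)=\sum_t\Big[h\big(y_{\Omega^c}(t)\,|\,O,y_{\Omega^c}^{t-1}\big)-h\big(z_{\Omega^c}(t)\big)\Big].
$$

Given $(O,y_{\Omega^c}^{t-1})$, the contribution of the nodes in $\bar\Omega$ to $y_{\Omega^c}(t)$ is known. The contribution of $\Omega$ is

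$$
\sum_{i\in\Omega}\|x_i(t)\|\,F_{\Omega^c,i}(t)\,G_i(t)\,e_1 .
$$

It lies in a known subspace of dimension at most $J$. Its mean energy $\varepsilon_t$ is at most $Jg\sum_{i\in\Omega}E\|x_i(t)\|^2$. The Gaussian maximum-entropy bound and Jensen's inequality bound the $t$-th term by $J\ln(1+\varepsilon_t/J)$. The time average of $\varepsilon_t$ is at most $J^2gn$, so another use of Jensen's inequality gives the claim. ∎

### C. Proof of Theorem 1

Implied constants depend only on $J$ and $g$. Put

$$
A_i=\sqrt{p_i}F_i,\qquad A=[A_i]_{i\in\Omega},\qquad B=\operatorname{diag}(\beta_jI_{n_j})_{j\in\mathcal N\cup\{d\}},
$$

$$
\Gamma=(I+A^\dagger BA)^{-1},\qquad K=A\Gamma A^\dagger,\qquad m=\sum_{i\in\Omega}n_i .
$$

Then $0\prec\Gamma\preceq I$ and $\operatorname{tr}(BK)=m-\operatorname{tr}\Gamma\le Jn$.

The conditional law of $(z,T)$ given $(F,\theta)$ depends only on $s$. Hence

$$
E[\zeta|F,\theta]=0,\qquad E[\zeta\zeta^\dagger|F,\theta]=\Psi(s),\qquad 0\preceq\Psi(s)\preceq I, \tag{11}
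$$

for some matrix function $\Psi$ of $s$ alone.

*Step 1: a Fisher information bound.* Let $E_0$ denote expectation when $s=0$. The law of $T$ given $s$ has density

$$
\Lambda(s,\tau)=E_0\big[\exp(2\operatorname{Re}s^\dagger y-\|s\|^2)\,\big|\,T=\tau\big]
$$

with respect to its law at $s=0$. For almost every $\tau$, all conditional exponential moments of $y$ are finite. So $\Lambda$ is positive and smooth in $s$, and differentiation gives $\partial_{\bar s}\ln\Lambda(s,T)=\zeta$.

For $i\in\Omega$, write $\theta_i=\xi_i/\|\xi_i\|$, where $\xi=(\xi_i)_{i\in\Omega}\sim\mathcal{CN}(0,I_m)$ and the norms $\|\xi_i\|$ are independent of $(F,\theta,z,T)$. Put $r_i=\sqrt{n_i}/\|\xi_i\|$. By the chain rule, the score $\sigma=\partial_{\bar\xi}\ln\Lambda(s,T)$ has blocks

$$
\sigma_i=r_i\big(A_i^\dagger\zeta-\theta_i\operatorname{Re}(\theta_i^\dagger A_i^\dagger\zeta)\big). \tag{12}
$$

We use the Gaussian logarithmic Sobolev inequality [21], in the manner of Efroimovich's inequality [22]. After a linear change of variables it has the following form. If $q$ is a density on $\mathbb C^m$ with finite second moment and $\sqrt q\in H^1$, and $\eta=\partial_{\bar\xi}\ln q$, then for every $\Gamma\succ0$,

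$$
h(q)\ge m\ln(\pi e)+\ln\det\Gamma+m-E_q[\eta^\dagger\Gamma\eta].
$$

Apply this to the density of $\xi$ given $(T,F,\theta_{\bar\Omega})$, which is proportional to $e^{-\|\xi\|^2}\Lambda(s,T)$. As a function of $\xi$, the factor $\Lambda$ is bounded above and away from zero. Its gradient is bounded by a multiple of $\sum_i\|\xi_i\|^{-1}$, which is locally square integrable because $n_i\ge2$. The hypotheses therefore hold.

Here $\eta=\sigma-\xi$. By (11) and (12), $E[\sigma|\xi,F,\theta]=0$, so the cross term vanishes on averaging. We obtain

$$
I(\theta_\Omega;T|F,\theta_{\bar\Omega})=I(\xi;T|F,\theta_{\bar\Omega})\le E\ln\det(I+A^\dagger BA)+E[\sigma^\dagger\Gamma\sigma]-E\operatorname{tr}(BK). \tag{13}
$$

*Step 2: replacing $\Psi(s)$ by $B$.* Let

$$
\Pi=\operatorname{diag}(I-\theta_i\theta_i^\dagger)_{i\in\Omega},\qquad A_\circ=A\Pi,\qquad K_\circ=A_\circ(I+A_\circ^\dagger BA_\circ)^{-1}A_\circ^\dagger .
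$$

Then $K_\circ=A\Gamma_\circ A^\dagger$, where $\Gamma_\circ$ is the inverse of the compression of $\Gamma^{-1}$ to the range of $\Pi$, extended by zero. By the block inversion formula, $\Gamma-\Gamma_\circ$ is positive semidefinite of rank $|\Omega|$. It is also at most $I$. Hence

$$
K-K_\circ\succeq0,\qquad \operatorname{tr}(K-K_\circ)\le J\|A\|_{\rm op}^2 .
$$

An $n\times n$ standard Gaussian matrix has mean squared operator norm $O(n)$, so $E\|A\|_{\rm op}^2=O(P)$.

Given $\theta$, the Gaussian matrix $A_\circ$ is independent of all the vectors $F_i\theta_i$, and hence of $s$. The matrix $K_\circ$ is a function of $A_\circ A_\circ^\dagger$. The law of $A_\circ A_\circ^\dagger$ does not depend on $\theta$, and it is invariant under conjugation by block-diagonal unitaries with one block per receiver. These unitaries commute with $B$. Therefore $E[K_\circ|s]=\operatorname{diag}(k_jI_{n_j})$ for constants $k_j$, and

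$$
E\operatorname{tr}(\Psi(s)K_\circ)=\sum_jk_jn_j\beta_j=E\operatorname{tr}(BK_\circ)\le E\operatorname{tr}(BK).
$$

Together with $\Psi\preceq I$, this gives

$$
E[\zeta^\dagger K\zeta]=E\operatorname{tr}(\Psi(s)K)\le E\operatorname{tr}(BK)+O(P). \tag{14}
$$

*Step 3: the radial correction.* Write $\sigma=A^\dagger\zeta+\omega$. We have $Er_i^2=n_i/(n_i-1)\le2$, and $Er_i\ge1$ by Jensen's inequality. Thus $E(r_i-1)^2\le2/n_i$. From (11) and (12),

$$
E\|\omega_i\|^2\le2E(r_i-1)^2\,E\|A_i\|_F^2+2Er_i^2\,E\|A_i\theta_i\|^2\le8(J+1)gp_i .
$$

Now use the triangle inequality, $\Gamma\preceq I$, (14) and $\operatorname{tr}(BK)\le Jn$:

$$
E[\sigma^\dagger\Gamma\sigma]\le\Big(\sqrt{E[\zeta^\dagger K\zeta]}+\sqrt{E\|\omega\|^2}\Big)^2\le E\operatorname{tr}(BK)+O\big(P+\sqrt{nP}\big). \tag{15}
$$

*Step 4: the receivers inside $\Omega$.* Let $A^{(j)}$ be the block row of $A$ belonging to receiver $j$, so that $A^\dagger BA=\sum_j\beta_jA^{(j)\dagger}A^{(j)}$. The map $X\mapsto\ln\det(I+X)$ is monotone and subadditive on positive semidefinite matrices. Since $\beta_d\le1$,

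$$
E\ln\det(I+A^\dagger BA)\le c_\Omega(p,\beta)+\sum_{j\in\Omega}E\ln\det\big(I+\beta_jA^{(j)}A^{(j)\dagger}\big).
$$

We have $E[A^{(j)}A^{(j)\dagger}]\preceq gP\,I$. By Jensen's inequality, the $j$-th term is at most $n_j\ln(1+g\beta_jP)\le n_j\sqrt{g\beta_jP}$. Substituting this and (15) into (13) proves (5). ∎

## Appendix II. Proofs of the Capacity Results

### A. Proof of Theorem 2

By Fano's inequality, we can fix a code with $I(M_\Omega;W|M_{\bar\Omega})\ge N(R(\Omega)-1)$ for all cuts. For $j\in\mathcal N$, define the $\mathcal P_t$-measurable variables

$$
p_j(t)=\frac{\|x_j(t)\|^2}{n_j},\qquad
b_j(t)=\frac1{n_j}E\Big[\big\|E[z_j(t)|\mathcal P_t,W]\big\|^2\,\Big|\,\mathcal P_t\Big].
$$

These do not depend on a cut. If node $j$ is half-duplex and $p_j(t)>0$, then $z_j(t)$ is never used. It is then independent of $W$ given $\mathcal P_t$, so $b_j(t)=0$.

Given $\mathcal P_t$, the mean square error in estimating $z_j(t)$ from $W$ is $n_j(1-b_j(t))$. Subadditivity of entropy and the Gaussian maximum-entropy bound give

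$$
I(z_\Omega(t);W|\mathcal P_t)\ge\sum_{j\in\Omega}n_jE\delta(b_j(t)). \tag{16}
$$

By Lemma 1, each $\delta(b_j(t))$ is therefore integrable. In particular $b_j(t)<1$ almost surely.

Fix a cut. Define $\beta_j(t)$ in the same way as $b_j(t)$, with $W$ replaced by $(V,U_\Omega(t))$. This pair is a function of $(W,\mathcal P_t)$, so conditional Jensen gives $\beta_j(t)\le b_j(t)$. The argument for (16), the inequality $\delta(\beta)\ge\beta$ and Lemma 2 give

$$
\sum_t\sum_{j\in\Omega}n_jE\beta_j(t)\le\mathcal E_\Omega\le N\ell. \tag{17}
$$

Now condition on $\mathcal P_t$. Set $\theta_i=U_i(t)x_i(t)/\|x_i(t)\|$, or $\theta_i=U_i(t)e_1$ if $x_i(t)=0$. Let

$$
T=\big(y_d^N,\ (F(t'),U_{\bar\Omega}(t'))_{t'>t}\big).
$$

The variables $F(t),U(t),z(t)$ influence $T$ only through the full output vector $y(t)$, and $U(t)$ enters $y(t)$ only through $\theta$. Moreover, $V$ is equivalent to $(T,F(t),U_{\bar\Omega}(t))$.

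Theorem 1 therefore applies with $p=p(t)$. Its parameters $\beta_j$ equal $\beta_j(t)$, and the left side of (5), averaged over $\mathcal P_t$, equals $I(U_\Omega(t);V|\mathcal P_t)$.

Let $(p,b,\beta)$ denote the values at an independent, uniformly chosen time. Then $Ep_j\le1$ and $EP\le J$. By Cauchy–Schwarz and (17),

$$
\sum_{j\in\Omega}n_jE\sqrt{g\beta_jP}\le\Big(\sum_{j\in\Omega}n_jE\beta_j\Big)^{1/2}\Big(\sum_{j\in\Omega}n_j\,gEP\Big)^{1/2}\le J\sqrt{gn\ell}.
$$

Insert (5), (16) and Lemma 2 into (4), divide by $N$, and use $c_\Omega(p,\beta)\le c_\Omega(p,b)$. For every cut this yields

$$
R(\Omega)\le Ef_\Omega(p,b)+1+\ell+J\sqrt{gn\ell}+\kappa_0\big(J+\sqrt{Jn}\big).
$$

The error terms total at most $\kappa\sqrt{n\ln n}$.

Finally, the vector with coordinates $p_j$ and $f_\Omega(p,b)$ is integrable and finite-dimensional. Its mean is therefore a finite convex combination of values taken at points that satisfy $b_j<1$ and the half-duplex constraints. That combination is the required policy. ∎

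### B. Proof of Lemma 3

Apply [9, Theorem 2], with destination $d$ for each positive-rate message and no destination for the others. For a memoryless network and any law $p(q)\prod_jp(x_j|q)p(\hat y_j|y_j,x_j,q)$, that theorem states that a rate tuple is achievable if

$$
R(\Omega)<I(X_\Omega;\hat Y_{\bar\Omega},Y_d|X_{\bar\Omega},Q)-I(Y_\Omega;\hat Y_\Omega|X_{\mathcal N},\hat Y_{\bar\Omega},Y_d,Q)
$$

for every cut with $R(\Omega)>0$. As in [9], [10], it applies to power-constrained Gaussian fading networks by discretization, with $Y_d=(y_d,H)$.

Take $Q=(p,b)$, $x_j=\sqrt{p_j}\,\tilde x_j$ and $\hat y_j=\sqrt{b_j}\,y_j+\sqrt{1-b_j}\,\hat z_j$. Here $\tilde x_j$ and $\hat z_j$ are independent standard complex Gaussian vectors. This choice respects the half-duplex constraints, since $\hat y_j$ does not involve $y_j$ when $b_j=0$.

The total noise in $\hat y_j$ has unit variance, so the first term equals $Ec_\Omega(p,b)$. The second equals $\sum_{j\in\Omega}n_jE\delta(b_j)$. Multiplying the rates by $1-\varepsilon$ makes the required inequalities strict. ∎

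### C. Proof of Corollary 2

A code for the split network is also a code for the original one, so the converse persists.

For achievability, use the distributions of Appendix II-B, which factor over antennas. We must now check cuts $\mathcal A$ that may separate terminals of the same relay. Let $\Phi(\mathcal A)$ be the noisy network coding bound for $\mathcal A$, minus $R(\mathcal A)$.

Up to a constant and terms that are additive over terminals, $\Phi(\mathcal A)$ equals

$$
h\big(y_d,(\hat y_a,\tilde x_a)_{a\notin\mathcal A}\,\big|\,H,Q\big).
$$

Hence $\Phi$ is submodular, a property of cut values also used in [24].

Fix a source of positive rate. By submodularity, the minimizers of $\Phi$ among sets containing that source are closed under union. The largest minimizer is unique, so it is invariant under permutations of the terminals within each split relay. It is therefore a cut of the original network, on which $\Phi\ge0$ by hypothesis. ∎

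### D. Proof of Theorem 3

The function minimized in (8) is strictly convex and coercive in $(\ln u,\ln v)$. Its minimizer is the unique positive solution of

$$
\frac1{u_j}=1+\sum_{i\in\Omega}\nu_ib_jg_{ji}p_iv_i,\qquad
\frac1{v_i}=1+\sum_{j\in\Omega^c}\nu_jb_jg_{ji}p_iu_j .
$$

The minimum equals

$$
-\sum_j\nu_j\ln u_j-\sum_i\nu_i\ln v_i-\sum_{j,i}\nu_j\nu_ib_jg_{ji}p_iu_jv_i .
$$

By the deterministic equivalent for matrices with a bounded variance profile [25, Theorem 4.1 and Section 3.4], $c_\Omega(p,b)/n$ converges to this value for each fixed $(p,b)$.

The derivatives of $c_\Omega/n$ are at most $Jg$ with respect to $p_i$, and at most $g\sum_ip_i$ with respect to $b_j$. So the convergence is uniform for bounded $p$ and $b\in[0,1]^J$. Jensen's inequality also gives $0\le c_\Omega/n\le J\ln(1+g\sum_ip_i)$. Consequently

$$
|c_\Omega/n-\gamma_\Omega|\le\varepsilon_n\Big(1+\sum_ip_i\Big)\quad\text{for all }(p,b),\qquad \varepsilon_n\to0 .
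$$

Expectations thus converge uniformly over policies, and (7) gives (9). ∎

### E. Proof of Corollary 3

Index by hops, so that $p_k$ belongs to the transmitter of hop $k$ and $b_k'$ to its receiver, with $b_L'=1$. The source hears nothing and uses resolution zero.

Consider a cut whose last node is the transmitter of hop $k$. It has $\gamma_\Omega\ge\varphi(\rho_kp_kb_k')$ and penalty at most $\sum_{i<k}\delta(b_i')$. Both hold with equality when the cut contains all earlier nodes. So $C_\infty$ is the supremum of $R$ such that some policy satisfies

$$
R+\sum_{i<k}E\delta(b_i')\le E\varphi(\rho_kp_kb_k'),\qquad k=1,\dots,L. \tag{18}
$$

Put $x_k=\rho_kb_k$, with $b_k$ from (10). Then $x_1\le\dots\le x_L$. The constant policy $p_k=1$, $b_k'=b_k$ satisfies (18) with $R=\varphi(x_1)$.

For the converse, let $\psi(w)=\varphi(w^2)$. From $x=(1-u)/u^2$ we get $\varphi'(x)=u(x)^2$, and hence $\psi'(w)=2u\sqrt{1-u}$ with $u=u(w^2)$. Thus $\psi$ is increasing, convex for $w^2\le3/4$, and concave afterwards.

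The tangent to $\psi$ at a point with $w^2\ge4$ has intercept $-2\ln u-3(1-u)$. This is positive because $u<0.4$. Since $\psi(0)=0$, the tangent lies above $\psi$ on all of $[0,\infty)$. As $E\sqrt{\rho pb'}\le\sqrt{\rho\,Ep\,Eb'}$, we conclude that

$$
x\ge4,\quad Ep\le1,\quad \rho\,Eb'\le x\quad\Longrightarrow\quad E\varphi(\rho pb')\le\varphi(x). \tag{19}
$$

Suppose that $x_1\ge4$ and that (18) holds with $R>\varphi(x_1)$. We show by induction that $Eb_k'>b_k$ for every $k$. If this holds for $i<k$, then convexity of $\delta$ shows that the left side of (18) exceeds

$$
\varphi(x_1)+\sum_{i<k}\delta(b_i)=\varphi(x_k).
$$

By (19), this forces $Eb_k'>b_k$. At $k=L$ we contradict $b_L'=b_L=1$. ∎

### F. Proof of Corollary 4

*Part (a).* Backward induction in (10) shows that every $x_k=\rho_kb_k$ tends to infinity. Indeed, if $x_k$ stayed bounded along a subsequence, then $b_k\to0$ and the left side of (10) would stay bounded. So equality holds in Corollary 3 at high SNR.

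Since $\varphi(x)=\ln x-1+o(1)$, equation (10) becomes

$$
\frac1{x_k}=\frac1{\rho_k}+\frac{1+o(1)}{x_{k+1}} .
$$

Iterating from $x_L=\rho_L$ proves the claim.

*Part (b), converse.* Take $R>0$ satisfying (18), and let $a_k$ be the left side of (18). Then $R=a_1\le\dots\le a_L\le\varphi(\rho)$. For $k<L$, the bound $\varphi(x)\le\sqrt{\lambda x}$, Cauchy–Schwarz and $b\le\delta(b)$ give

$$
a_k^2\le\lambda\rho\,E\delta(b_k')=\lambda\rho\,(a_{k+1}-a_k).
$$

Hence

$$
\frac1{a_k}-\frac1{a_{k+1}}\ge\frac1{\lambda\rho+a_k}.
$$

Summing from $k$ to $L-1$ first gives $a_k\le(\lambda\rho+\varphi(\rho))/(L-k)$. Substituting this back and summing over all $k<L$ gives $1/R\ge(1-o(1))L/(\lambda\rho)$.

*Part (b), achievability.* Let $x_*$ attain the maximum defining $\lambda$, and fix a small $\varepsilon>0$. Given $a_k\le\varepsilon$, put $\tau=a_k/\varphi(x_*)$. On hop $k<L$, use $(p_k,b_k')=(1/\tau,\ x_*\tau/\rho)$ with probability $\tau$, and $(0,0)$ otherwise.

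The $k$-th constraint in (18) then holds with equality, and

$$
a_{k+1}-a_k=\tau\,\delta(x_*\tau/\rho)\le(1+c\varepsilon)\frac{a_k^2}{\lambda\rho},
$$

where $c$ depends only on $\rho$. Therefore $1/a_k-1/a_{k+1}\le(1+c\varepsilon)/(\lambda\rho)$.

Choose $R$ by

$$
\frac1R=\frac1\varepsilon+\frac{(1+c\varepsilon)L}{\lambda\rho}.
$$

This keeps every $a_k\le\varepsilon\le\varphi(\rho)$, so the last constraint holds with $p_L=1$. Letting $L\to\infty$ and then $\varepsilon\to0$ completes the proof. ∎

## References

[1] E. C. van der Meulen, "Three-terminal communication channels," *Adv. Appl. Probab.*, vol. 3, 1971.

[2] T. M. Cover and A. El Gamal, "Capacity theorems for the relay channel," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

[3] S. Jin, M. R. McKay, C. Zhong and K.-K. Wong, "Ergodic capacity analysis of amplify-and-forward MIMO dual-hop systems," arXiv:0811.4565.

[4] V. I. Morgenshtern and H. Bölcskei, "Crystallization in large wireless networks," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

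[5] S. Yeh and O. Lévêque, "Asymptotic capacity of multi-level amplify-and-forward relay networks," *Proc. IEEE PIMRC*, 2007.

[6] M. A. Girnyk, M. Vehkaperä and L. K. Rasmussen, "Asymptotic performance analysis of a K-hop amplify-and-forward relay MIMO channel," arXiv:1410.5716.

[7] G. Kramer, M. Gastpar and P. Gupta, "Cooperative strategies and capacity theorems for relay networks," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[8] A. S. Avestimehr, S. N. Diggavi and D. N. C. Tse, "Wireless network information flow: A deterministic approach," arXiv:0906.5394.

[9] S. H. Lim, Y.-H. Kim, A. El Gamal and S.-Y. Chung, "Noisy network coding," arXiv:1002.3188.

[10] R. Kolte, A. Özgür and A. El Gamal, "Capacity approximations for Gaussian relay networks," arXiv:1407.3841.

[11] X. Jin and Y.-H. Kim, "The approximate capacity of the MIMO relay channel," arXiv:1509.01931.

[12] X. Wu and A. Özgür, "Cut-set bound is loose for Gaussian relay networks," *IEEE Trans. Inf. Theory*, vol. 64, 2018.

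[13] A. El Gamal, A. Gohari and C. Nair, "A strengthened cutset upper bound on the capacity of the relay channel and applications," arXiv:2101.11139.

[14] D. Gündüz, Y. Liu and Y. Liu, "An improved upper bound on the capacity of the primitive diamond relay channel," arXiv:2610.12034.

[15] A. Sanderovich, S. Shamai, Y. Steinberg and G. Kramer, "Communication via decentralized processing," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[16] Y. Tian and A. Yener, "Relaying for multiuser networks in the absence of codebook information," arXiv:1201.1941.

[17] I. Estella Aguerri, A. Zaidi, G. Caire and S. Shamai, "On the capacity of cloud radio access networks with oblivious relaying," arXiv:1710.09275.

[18] T. L. Marzetta and B. M. Hochwald, "Capacity of a mobile multiple-antenna communication link in Rayleigh flat fading," *IEEE Trans. Inf. Theory*, vol. 45, 1999.

[19] Y. Oohama, "The rate-distortion function for the quadratic Gaussian CEO problem," *IEEE Trans. Inf. Theory*, vol. 44, 1998.

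[20] E. Ekrem and S. Ulukus, "An outer bound for the vector Gaussian CEO problem," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[21] L. Gross, "Logarithmic Sobolev inequalities," *Amer. J. Math.*, vol. 97, 1975.

[22] S. Yu. Efroimovich, "Information contained in a sequence of observations," *Probl. Inf. Transm.*, vol. 15, 1979.

[23] A. El Gamal, M. Mohseni and S. Zahedi, "Bounds on capacity and minimum energy-per-bit for AWGN relay channels," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[24] F. Parvaresh and R. Etkin, "Efficient capacity computation and power optimization for relay networks," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[25] W. Hachem, P. Loubaton and J. Najim, "Deterministic equivalents for certain functionals of large random matrices," *Ann. Appl. Probab.*, vol. 17, 2007.
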